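\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\cpp}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the express integrability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mase, Willox, Ramani and Grammaticos showed that the integrability of a confining birational mapping can be decided from polynomial relations between the curves in its singularity patterns. We give a short proof of their result, for autonomous and nonautonomous mappings, that does not use the classification of surface automorphisms. It rests on the observation that a single quadratic polynomial in the action on the Picard group sends every class to a vector with bounded orbit.
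\end{abstract}

\section{Introduction}\label{intro}

A birational mapping $f$ of the plane is called integrable when its dynamical degree $\lim_{n\to\infty}(\deg f^{(n)})^{1/n}$ equals 1. If its singularities are confined, this number can be computed by regularising $f$ through blow-ups and finding its action on a Picard group \cite{DF,Tak}. Halburd \cite{Hal} found that the degrees can often be obtained with much less effort, by counting preimages of the values in the singularity patterns. The `express' method of \cite{RGWM} shortens the count further by discarding all cyclic patterns.

Take for instance the mapping
\begin{equation}\label{HV}
x_{n+1}+x_{n-1}=x_n+\frac{1}{x_n^k}\qquad(k\ge2\text{ even}),
\end{equation}
which for $k=2$ is that of Hietarinta and Viallet \cite{HV}. Its only non-cyclic pattern is $(0~~\infty^k~~\infty^k~~0)$. The express method turns this pattern into the polynomial
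\begin{equation}\label{HVpoly}
t^3-kt^2-kt+1=(t+1)\big(t^2-(k+1)t+1\big),
\end{equation}
and the dynamical degree of \eqref{HV} is indeed its largest root.

The method was justified by Mase, Willox, Ramani and Grammaticos in Propositions 4.3 and 4.8 of \cite{MWRG}. The first says that a polynomial relation satisfied by a non-periodic divisor class, modulo periodic classes, detects integrability. The second guarantees that the classes met in practice are non-periodic, and remain so when certain cyclotomic polynomials are applied to them. The proofs in \cite{MWRG} start from the Jordan normal form of Diller and Favre \cite{DF} and from Kronecker's theorem. They continue with four lemmas, in which integrable and nonintegrable mappings are treated separately by means of nef eigenvectors and results from \cite{Mase}. We know of no other proof. Later work has justified a different method, full deautonomisation, for a large class of mappings \cite{SMWG}, and has put Halburd's counting in a divisor-theoretic form valid in any dimension \cite{Tak26}.

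Our aim is to prove both propositions directly. Let $T$ be the action of the mapping on the Picard group and $\lambda$ its dynamical degree. A few lines will show that
\begin{equation}\label{slogan}
(T-\lambda)(T-\lambda^{-1})\,x\quad\text{has a bounded orbit, for every class }x,
\end{equation}
whether or not the mapping is integrable. Both propositions then follow on taking the greatest common divisor of this quadratic and the polynomial in the given relation. The only facts about surfaces that enter are the Hodge index theorem and the existence of enough ample classes. The growth rates and the normal form, which are the starting point of \cite{MWRG}, are proved here as consequences.

The ingredients of \eqref{slogan} are classical. An isotropic eigenvector $v$, the inclusion of the image of $T-\lambda^{-1}$ in $v^\perp$ and the definite form on $v^\perp/\R v$ all occur, in separate cases, in the classification of Lorentz isometries; see the proof of Proposition 3.1 in Grivaux's account \cite{Gri} of the work of Gizatullin \cite{Giz}. Obtaining $v$ as the limit of an orbit is the familiar argument of Wolff--Denjoy type. The simplification comes from combining these ingredients into \eqref{slogan}, which replaces the classification, and from using the effectivity of a curve in both directions of time, which replaces the nef eigenvectors.

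Section \ref{express} recalls on an example how the polynomial relations arise, and section \ref{geom} fixes the setting. The whole proof is in section \ref{main}. Section \ref{examples} applies the result to three mappings.

\section{The express method on an example}\label{express}

This section only serves as motivation. Regard the iterates of \eqref{HV} as rational functions of one initial value, and let $Z_n$ count the initial values for which the pattern $(0~~\infty^k~~\infty^k~~0)$ begins at step $n$. The pattern accounts for $Z_n+Z_{n-3}$ zeros and $k(Z_{n-1}+Z_{n-2})$ poles of $x_n$. Equating these numbers, as if no other zeros or poles existed, gives a recurrence with characteristic polynomial \eqref{HVpoly}.

The exact version of this count, given in \cite{MWRG}, is as follows. Write the mapping in the coordinates $(x,y)=(x_{n-1},x_n)$. After blow-up the pattern becomes a chain of curves
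\[
\{y=0\}\to C_1\to C_2\to C_3\to\{x=0\}.
\]
The fibres of $y$ over $0$ and $\infty$ are linearly equivalent. Apart from periodic curves, they consist of $\{y=0\}+C_3$ and $k(C_1+C_2)$ respectively. Hence
\begin{equation}\label{HVrel}
(T^3-kT^2-kT+1)\,C_1\quad\text{is a periodic class.}
\end{equation}
The question is what a relation of this kind says about the dynamical degree.

\section{Geometric setting}\label{geom}

\begin{defi}
A \emph{space of initial conditions} for a birational mapping $f$ of $\cpp$ is a smooth projective rational surface $X$, with a birational map $g:X\dashrightarrow\cpp$, such that $\varphi=g^{-1}\circ f\circ g$ is an automorphism. We call $f$ \emph{confining} if it has one.
\end{defi}

We put $T=\varphi_*$, $V_\Q=\Pic X\otimes\Q$ and $V=\Pic X\otimes\R$, and fix a norm on $V$. Curves and their classes are denoted by the same letter.

Suppose that $g$ is a composition of blow-ups, and let $L=H_x+H_y$ be the sum of the classes of the fibres of $x$ and $y$. Then
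\[
d_n:=L\cdot T^nL=d_{-n}
\]
is the degree of $f^{(n)}$, taken as the sum of the degrees of its two components in each of the two variables. For an arbitrary $g$ we take $L$ ample instead. This alters $d_n$ only by a factor lying between two positive constants, as does any change of birational model or polarisation \cite{DS}.

As in \cite{MWRG}, mappings with bounded degree growth are excluded. Only the following two properties will be used.
\begin{itemize}
\item[(H1)] $T$ is an automorphism of $\Pic X$ that preserves the intersection form and the set of effective classes.
\item[(H2)] $L\in\Pic X$ satisfies $L^2>0$, and the sequence $d_n$ is non-negative and unbounded.
\end{itemize}
We also need two textbook facts \cite{Har}.
\begin{itemize}
\item[(A)] The intersection form on $V$ is non-degenerate, of signature $(1,\dim V-1)$ (the Hodge index theorem). Thus if $v\ne0$ and $v^2=0$, every $x\in v^\perp$ has $x^2\le0$, with equality only for $x\in\R v$.
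\item[(B)] The ample classes span $V$, and they meet effective classes non-negatively.
\end{itemize}

\begin{defi}
Let $P\subset V_\Q$ be the space of \emph{periodic} classes, those fixed by a positive power of $T$. Let $B\subset V$ be the space of vectors $x$ whose orbit $(T^nx)_{n\in\Z}$ is bounded.
\end{defi}

Both spaces are stable under $T$, and $P\cap\Pic X$ is the group called $P_X$ in \cite{MWRG}. The orbit of a rational class lies in a lattice, whose bounded subsets are finite. Therefore
\begin{equation}\label{lattice}
\text{a class in $V_\Q$ with bounded forward, or backward, orbit lies in $P$.}
\end{equation}
In particular $B\cap V_\Q=P$.

Let $g$ be a composition of blow-ups, and call an irreducible curve exceptional if $g$ contracts it. A \emph{pattern} is a chain $C_0\to C_1\to\dots\to C_s$ $(s\ge2)$ of successive images under $\varphi$, in which all curves except the first and the last are exceptional. It is \emph{cyclic} if a positive power of $\varphi$ maps $C_0$ to itself, and \emph{open} otherwise.

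\begin{lemma}\label{open}
A curve in an open pattern does not lie in $P$. An exceptional curve that belongs to no open pattern lies in $P$.
\end{lemma}

\begin{proof}
A curve $C$ in a pattern is the image of an exceptional curve under a power of $\varphi$, so $C^2<0$. If $T^NC=C$ with $N\ge1$, the irreducible curves $\varphi^N(C)$ and $C$ meet negatively. They must then coincide, and the pattern is cyclic. For the second claim, note that there are finitely many exceptional curves. One that is not periodic leaves this finite set under both forward and backward iteration, and so belongs to an open pattern.
\end{proof}

The first argument applies, on any space of initial conditions, to every irreducible curve with negative self-intersection and infinite orbit.

\begin{remark}\label{nonaut}
For a nonautonomous mapping, a space of initial conditions \cite[Definition 2.5]{Mase} is a family of blow-ups $X_n$ of $\mathbb{P}^2$ with isomorphisms $X_n\to X_{n+1}$. Their Picard groups are identified in such a way that neither the push-forward $T$ nor the set of effective classes depends on $n$. Hence (H1) holds, and for unbounded degree growth so does (H2), with $L$ the class of a line. A pattern is now cyclic when its curves return to the same classes, so curves in open patterns again lie outside $P$.

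More generally, every $T$ of infinite order that satisfies (H1) satisfies (H2) with $L$ ample. Indeed $d_n\ge0$ by (B). If $d_n$ were bounded, then $T^nL$ would be bounded, since its square is constant and $L^\perp$ is negative definite. A power of $T$ would then fix $L$ and act on the definite lattice $L^\perp\cap\Pic X$, so $T$ would have finite order. The next section therefore covers all Cremona isometries of infinite order.
\end{remark}

\section{Proof of the criterion}\label{main}

\begin{thm}\label{mainthm}
Assume {\rm(H1)} and {\rm(H2)}. The dynamical degree $\lambda=\lim_{n\to\infty}d_n^{1/n}$ exists, and there is a constant $c>0$ such that, as $n\to+\infty$,
\begin{equation}\label{growth}
d_n=cn^2+O(1)\quad\text{if }\lambda=1,\qquad d_n=c\lambda^n+O(1)\quad\text{if }\lambda>1.
\end{equation}
Put $q(t)=(t-\lambda)(t-\lambda^{-1})$, and let $F\in V_\Q$ and $\psi\in\Q[t]$.
\begin{itemize}
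\item[\rm(a)] If $F\notin P$ and $\psi(T)F\in P$, then $\psi(\lambda)=\psi(\lambda^{-1})=0$.
\item[\rm(b)] Suppose that $F=\sum_j a_jC_j$, where $a_j>0$ and the $C_j$ are effective classes, not all in $P$. Then $\psi(T)F\in P$ if and only if $q$ divides $\psi$ in $\R[t]$.
\end{itemize}
\end{thm}

The two propositions of \cite{MWRG} are special cases. We write $\phi_k$ for the $k$th cyclotomic polynomial.

\begin{corol}[{\cite[Propositions 4.3 and 4.8]{MWRG}}]\label{MWRGcor}~
\begin{itemize}
\item[\rm(i)] Let $F\in V_\Q\setminus P$ and $\psi(T)F\in P$, with $\psi\in\Q[t]$ non-zero. If $\psi$ has no real root greater than 1, or none between 0 and 1, then $\lambda=1$ and the degree growth is quadratic. If $\psi(1)\ne0$, then $\lambda>1$ and the degree growth is exponential.
\item[\rm(ii)] Let $F=\sum_{j=1}^m a_jC_j\in V_\Q$, where $m\ge1$, $a_j>0$ and the $C_j$ are curves in open patterns. Then $F\notin P$, and
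\[
(T^{m_0}-1)\prod_{i=1}^{\ell}\phi_{k_i}(T^{m_i})\,F\notin P\qquad\text{for all }\ell\ge0,\ k_i\ge2,\ m_0,\dots,m_\ell\ge1 .
\]
\end{itemize}
\end{corol}

\begin{proof}
Part (i) follows from (a) and \eqref{growth}. In part (ii), Lemma \ref{open} allows us to apply (b). The polynomial $(t^{m_0}-1)\prod_i\phi_{k_i}(t^{m_i})$ has no real root greater than 1, and 1 is a simple root of it. So it is not divisible by $q$, and neither is the constant polynomial 1.
\end{proof}

We first deduce the theorem from Lemmas \ref{key}--\ref{deg}, which are proved immediately afterwards.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Lemma \ref{key} provides a number $\lambda\ge1$ with $q(T)V\subset B$. Lemma \ref{deg} shows that it satisfies \eqref{growth}, so it is the dynamical degree.

Let $F\notin P$ and $\psi(T)F\in P$. The monic greatest common divisor of $\psi$ and $q$ in $\R[t]$ can be written as $h=\alpha\psi+\beta q$, whence
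\[
h(T)F\in B .
\]
Now $h=1$ is impossible by \eqref{lattice}, and $h=t-\mu$ with $\mu\ne1$ is impossible by Lemma \ref{linear}(i). Thus either $h=q$, or else $\lambda=1$ and $h=t-1$. Both alternatives give (a).

For $F$ as in (b), Lemma \ref{linear}(ii) shows that $(T-1)F\notin B$. In particular $F\notin P$, so the argument above applies, and its second alternative is excluded. Hence $\psi(T)F\in P$ implies that $q$ divides $\psi$. Conversely, if $q$ divides $\psi$, then $\psi(T)F\in B\cap V_\Q=P$.
\end{proof}

\begin{lemma}\label{key}
There is a real number $\lambda\ge1$ such that $q(t)=(t-\lambda)(t-\lambda^{-1})$ satisfies $q(T)V\subset B$.
\end{lemma}

\begin{proof}
By (H2) the orbit of $L$ is unbounded. Choose a sequence of integers $n$ along which $\|T^nL\|\to\infty$ and $T^nL/\|T^nL\|$ converges, to a vector $v\ne0$. The products $T^nL\cdot T^nL$ and $T^nL\cdot T^{n+1}L$ do not depend on $n$, so in the limit
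\[
v^2=v\cdot Tv=(Tv)^2=0 .
\]
By (A), $Tv=\mu v$ for some $\mu\ne0$. As all $d_n\ge0$, we have $L\cdot v\ge0$ and $L\cdot Tv\ge0$. Moreover $L\cdot v\ne0$, by (A) and $L^2>0$. Hence $\mu>0$, and we put $\lambda=\max(\mu,\mu^{-1})$.

By (A), minus the intersection form makes $E=v^\perp/\R v$ a Euclidean space, on which $T$ acts as an isometry. The map $T-\mu^{-1}$ sends $V$ into $v^\perp$, because $Tx\cdot v=x\cdot T^{-1}v=\mu^{-1}\,x\cdot v$. The map $T-\mu$ kills $v$, so it is well defined on $E$. Consequently $T^nq(T)$ is the composition
\[
V\xrightarrow{~T-\mu^{-1}~}E\xrightarrow{~T^n~}E\xrightarrow{~T-\mu~}V .
\]
The outer maps do not depend on $n$ and the middle one is an isometry, so the composition is bounded uniformly in $n\in\Z$.
\end{proof}

\begin{lemma}\label{linear}
Let $F\in V_\Q$ and $\mu>0$ be such that $(T-\mu)F\in B$.
\begin{itemize}
\item[\rm(i)] If $\mu\ne1$, then $F\in P$.
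\item[\rm(ii)] If $\mu=1$ and $F=\sum_ja_jC_j$, with $a_j>0$ and $C_j$ effective, then every $C_j$ lies in $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There is a constant $M$ with $\|T^{n+1}F-\mu T^nF\|\le M$ for all $n\in\Z$. If $\mu<1$, the inequality $\|T^{n+1}F\|\le\mu\|T^nF\|+M$ bounds the forward orbit of $F$. If $\mu>1$, the inequality $\|T^nF\|\le\mu^{-1}(\|T^{n+1}F\|+M)$ bounds the backward orbit. In both cases \eqref{lattice} applies.

(ii) By \eqref{lattice} we have $(T^N-1)(T-1)F=0$ for some $N\ge1$. So $G=(T^N-1)F$ is fixed by $T$, and $T^{kN}F=F+kG$ for all $k\in\Z$. For any ample class $H$ this gives
\[
\sum_j a_j\,H\cdot T^{kN}C_j=H\cdot F+k\,H\cdot G\qquad(k\in\Z).
\]
Every term on the left is non-negative, by (H1) and (B). Since $k$ takes both signs, $H\cdot G=0$, and then every term on the left is bounded. The ample classes span $V$, so the sequence $T^{kN}C_j$ is bounded. It lies in $\Pic X$, hence is finite, and $C_j\in P$.
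\end{proof}

\begin{lemma}\label{deg}
The number $\lambda$ of Lemma \ref{key} satisfies \eqref{growth}.
\end{lemma}

\begin{proof}
By Lemma \ref{key}, the sequence
\begin{equation}\label{rec}
b_n:=d_{n+1}-(\lambda+\lambda^{-1})\,d_n+d_{n-1}=L\cdot T^{n-1}q(T)L
\end{equation}
is bounded on $\Z$. If $\lambda>1$, the recurrence \eqref{rec} has the bounded solution $(\lambda^{-1}-\lambda)^{-1}\sum_{k\in\Z}\lambda^{-|n-k|}b_k$, and therefore $d_n=c\lambda^n+c'\lambda^{-n}+O(1)$. If $\lambda=1$, the class $q(T)L$ is integral, so $b_n$ is periodic by \eqref{lattice}. Summing twice gives $d_n=cn^2+c'n+O(1)$ on $\Z$, and $d_{-n}=d_n$ forces $c'=0$. In both cases $c>0$, because $d_n$ is non-negative and unbounded for $n\ge0$.
\end{proof}

This completes the proof. In \cite{MWRG} the two outcomes of Corollary \ref{MWRGcor}(i) are also expressed through the Jordan form of $T$, known from \cite{DF,Mase}. That description follows too.

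\begin{corol}
If $\lambda>1$, then $T$ is diagonalisable over $\mathbb{C}$, with simple eigenvalues $\lambda^{\pm1}$ and all others of modulus 1. If $\lambda=1$, all eigenvalues are roots of unity and there is exactly one non-trivial Jordan block, which has size 3 and eigenvalue 1.
\end{corol}

\begin{proof}
On $\R v$, $E$ and $V/v^\perp$, the map $T$ acts by $\mu$, by a Euclidean isometry and by $\mu^{-1}$. If $\lambda>1$ these three actions are diagonalisable and have disjoint spectra, which proves the first claim.

If $\lambda=1$, then $q(T)\Pic X\subset P$, so $(T^N-1)(T-1)^2=0$ for some $N\ge1$. All eigenvalues are thus $N$th roots of unity, and non-trivial blocks have eigenvalue 1 and size at most 3. By \eqref{growth}, size 3 occurs. Finally, $T^N$ is the identity on $E$, so $T^N-1$ maps the hyperplane $v^\perp$ into $\R v$ and has rank at most 2. This leaves no room for a second non-trivial block.
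\end{proof}

\section{Dynamical degrees from singularity patterns}\label{examples}

The patterns and fibre decompositions below are those found in \cite{MWRG}. The symbol $\equiv$ denotes equality modulo $P$.

\begin{example}
For the mapping \eqref{HV}, the relation \eqref{HVrel} and Theorem \ref{mainthm}(a) show that $\lambda$ is a root of \eqref{HVpoly}. Only one root is at least 1, so
\[
\lambda=\frac{k+1+\sqrt{(k+1)^2-4}}{2}.
\]
There is no need to remove the factor $t+1$ first.
\end{example}

\begin{example}
The mapping $x_{n+1}x_{n-1}=(x_n+1)/x_n^2$ has the open pattern $(-1~~0~~\infty^2~~0~~{-1})$, with exceptional curves $C_1\to C_2\to C_3\to C_4$. The fibres of $y$ over $0$ and $\infty$ give $C_1+C_3\equiv2C_2$, that is, $(T-1)^2C_1\in P$. Hence $\lambda=1$ and the growth is quadratic.

By Theorem \ref{mainthm}(b), the class $F=C_2-C_1=(T-1)C_1$ is not periodic, although $(T-1)F$ is. The positivity of the coefficients in (b) therefore cannot be dropped.
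\end{example}

\begin{example}
The mapping $x_{n+1}x_{n-1}=(x_n^4-1)/(x_n^4+1)$ has one open pattern
\[
\{y=a\}\to A_a\to TA_a\to\{x=a'\}
\]
for each eighth root of unity $a$, where $a\mapsto a'$ permutes these roots. Put $F=\sum_aA_a$. Adding the fibres of $y$ over $0$ and $\infty$ gives $2H_y\equiv F$. Adding those over the eight roots gives $8H_y\equiv(T^{-1}+T)F$. Thus $(T^2-4T+1)F\in P$, and Theorem \ref{mainthm}(b) yields $\lambda=2+\sqrt3$.
\end{example}

\section{Conclusion}

For a confining mapping with unbounded degree growth, the polynomials that annihilate a positive combination of curves from open patterns, modulo periodic classes, are exactly the rational polynomials divisible by $(t-\lambda)(t-\lambda^{-1})$. This statement contains both propositions of \cite{MWRG}, and its proof does not require the integrable and nonintegrable cases to be classified beforehand.

The limitations noted in \cite{MWRG} remain. The theorem interprets a relation once it is found, but it does not guarantee that the patterns supply one. If the polynomial obtained has a double root at 1 as well as a pair of real roots $r^{\pm1}$ with $r>1$, then it does not by itself decide integrability. Finally, Lemma \ref{key} depends on the Hodge index theorem and is specific to surfaces. Lemma \ref{linear} only uses a lattice and the positivity of effective classes, so it is the first of the two lemmas that would need a substitute for mappings of higher order.

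\begin{thebibliography}{99}

\bibitem{DF} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001) 1135--1169.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. 161 (2005) 1637--1644.

\bibitem{Giz} M. H. Gizatullin, \emph{Rational $G$-surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980) 110--144.

\bibitem{Gri} J. Grivaux, \emph{Parabolic automorphisms of projective surfaces (after M. H. Gizatullin)}, arXiv:1307.1771.

\bibitem{Hal} R. G. Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A 473 (2017) 20160831.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Springer (1977), sections II.7 and V.1.

\bibitem{HV} J. Hietarinta and C. Viallet, \emph{Singularity confinement and chaos in discrete systems}, Phys. Rev. Lett. 81 (1998) 325--328.

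\bibitem{Mase} T. Mase, \emph{Studies on spaces of initial conditions for nonautonomous mappings of the plane}, arXiv:1702.05884.

\bibitem{MWRG} T. Mase, R. Willox, A. Ramani and B. Grammaticos, \emph{Singularity confinement as an integrability criterion}, arXiv:1810.02693.

\bibitem{RGWM} A. Ramani, B. Grammaticos, R. Willox and T. Mase, \emph{Calculating algebraic entropies: an express method}, arXiv:1611.05111.

\bibitem{SMWG} A. Stokes, T. Mase, R. Willox and B. Grammaticos, \emph{Deautonomisation by singularity confinement and degree growth}, arXiv:2306.01372.

\bibitem{Tak} T. Takenawa, \emph{Algebraic entropy and the space of initial values for discrete dynamical systems}, J. Phys. A 34 (2001) 10533--10545.

\bibitem{Tak26} T. Takenawa, \emph{Degree growth, orbit graphs, and functoriality for birational dynamical systems}, arXiv:2606.29274.

\end{thebibliography}

\end{document}
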